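\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{Exotic circle actions from irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hirshberg's theorem that a simple unital AH algebra which is not $\Zh$-stable can have a $\Zh$-stable crossed product by a properly outer automorphism. The automorphism is an irrational rotation of a single circle coordinate. Its dual is a circle action on a stably finite classifiable $C^*$-algebra whose crossed product is simple and not $\Zh$-stable.
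\end{abstract}

\maketitle

Absorption of the Jiang--Su algebra $\Zh$ is the regularity hypothesis in the classification of simple separable unital nuclear $C^*$-algebras in the UCT class (\cite{EGLN,TWW}). Villadsen's algebras (\cite{Villadsen}) show that it can fail even for simple AH algebras. It therefore matters which crossed products preserve it. For countable discrete amenable groups the results are positive; see \cite{matui-sato} for early work and the recent preprints \cite{OpenAI,Gardella-Z} for general statements.

Hirshberg showed in \cite{H} that the circle behaves differently, even when the crossed product is simple. His example is dual to an automorphism of an AH algebra, obtained by spreading a Villadsen system over a binary tree. The odometer on the tree is corrected by permutation unitaries to make it compatible with the point evaluations. The resulting automorphism has the Rokhlin property and is nearly approximately inner, and $\Zh$-stability of its crossed product then comes from \cite[Theorem 4.1]{H-JOT}. The construction was extended in \cite{AHS} to actions of $\Z^d$ with prescribed radii of comparison.

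In this note we prove the same result, Theorem~\ref{thm:main} below, with a simpler example. Our connecting maps commute with rotation of a circle coordinate, so no correcting unitaries are needed. At each finite stage the crossed product already has an irrational rotation algebra as a tensor factor, so neither Rokhlin towers nor a criterion for $\Zh$-stability of crossed products is needed.

The ingredients have the following sources. The products of spheres and the Chern class obstruction are Villadsen's. Diagonal maps twisted by translations were used by Gardella to construct compact group actions on simple AH algebras with no dimension growth (\cite[Example 2.7]{Gardella}). Combining a Villadsen system with an equicontinuous dynamical system, and then passing to the dual action, is Hirshberg's idea. What we add is the way these are put together, which makes the crossed product visibly $\Zh$-stable.

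Throughout, $\theta$ is a fixed irrational number, $\lambda=e^{2\pi i\theta}$, and $A_\theta=C(\T)\rtimes\Z$ is the crossed product by the rotation $z\mapsto\lambda z$. We write $K$ for the compact operators. Tracial states are extended to matrices without normalization, and $p\precsim q$ denotes Murray--von Neumann subequivalence of projections. An automorphism $\alpha$ of a simple unital $C^*$-algebra is properly outer (\cite{Elliott}) if $\|\alpha-\Ad u\|=2$ for every unitary $u$ in the algebra. We use three standard facts about $\Zh$.
\begin{enumerate}
\item[(Z1)] $A_\theta$ is $\Zh$-stable. Indeed, it is approximately divisible (\cite[Theorem 1.5]{BKR}), and separable approximately divisible $C^*$-algebras are $\Zh$-stable (\cite[Theorem 2.3]{TW-ASH}).
\item[(Z2)] Among separable $C^*$-algebras, $\Zh$-stability is invariant under stable isomorphism and passes to limits of inductive sequences (\cite[Corollaries 3.2 and 3.4]{TW-SSA}).
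\item[(Z3)] Let $A$ be simple, unital, exact and $\Zh$-stable. If $p,q\in M_k(A)$ are projections and $\tau(p)<\tau(q)$ for all tracial states $\tau$ on $A$, then $p\precsim q$ (\cite[Corollary 4.6]{Rordam}).
\end{enumerate}

\begin{Thm}\label{thm:main}
There are a simple unital separable AH algebra $C$ and an automorphism $\alpha$ of $C$, all of whose nonzero powers are properly outer, such that $C\rtimes_\alpha\Z$ is $\Zh$-stable and $C$ is not.
\end{Thm}

\begin{Cor}\label{cor:main}
There is a point-norm continuous action $\beta$ of $\T$ on a simple unital separable nuclear stably finite $\Zh$-stable $C^*$-algebra $B$ in the UCT class for which $B\rtimes_\beta\T$ is simple and is not $\Zh$-stable.
\end{Cor}

\begin{proof}[Proof of Corollary \ref{cor:main}]
As in \cite{H}, take $B=C\rtimes_\alpha\Z$ and let $\beta$ be the dual action. Then $B$ is unital, separable, nuclear and $\Zh$-stable, and it is in the UCT class by \cite[22.3.5(g)]{Blackadar}. It is simple, being the crossed product of a simple $C^*$-algebra by a pointwise outer action of $\Z$ (\cite[Theorem 3.1]{Kishimoto}). The unital AH algebra $C$ has a tracial state, and hence an $\alpha$-invariant one. This extends to a tracial state on $B$, which is faithful by simplicity, so $B$ is stably finite. Takai duality gives $B\rtimes_\beta\T\cong C\otimes K$, which is simple and, by (Z2), not $\Zh$-stable.
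\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The idea is to multiply each space in a Villadsen system by a circle. To get a simple limit one would ordinarily insert point evaluations $f\mapsto f(y,w)$, but these do not commute with rotation. We use instead the maps which send $f$ to the function $z\mapsto f(y,wz)$. These do commute with rotation, they serve equally well for simplicity, and they still send projections which do not depend on $z$ to constant ones.

Here is the construction. We give $S^2$ and $\T$ their Euclidean metrics, and all products the maximum metric.
\begin{enumerate}
\item Start with $s_0=2$ and $r_0=1$. Given $s_n$ and $r_n$, let $X_n=(S^2)^{s_n}$, and choose a finite set $F_n\subset X_n\times\T$ which meets every open ball of radius $2^{-n}$. Put
\[
d_n=4^{n+1}|F_n|,\qquad s_{n+1}=d_ns_n,\qquad r_{n+1}=(d_n+|F_n|)\,r_n .
\]
Then $X_{n+1}=X_n^{d_n}$, and $r_n<s_n$ for all $n$, because
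\[
\frac{r_n}{s_n}=\frac12\prod_{j=1}^{n}(1+4^{-j})<\frac{e^{1/3}}{2}<1 .
\]

\item Let $C_n=C(X_n\times\T,M_{r_n})$. Define $\Gamma_n\colon C_n\to C_{n+1}$ by
\[
\Gamma_n(f)(x_1,\dots,x_{d_n},z)
=\diag\Big(f(x_1,z),\dots,f(x_{d_n},z),\big(f(y,wz)\big)_{(y,w)\in F_n}\Big).
\]
These homomorphisms are unital and injective. Their inductive limit $C$ is a unital separable AH algebra, and we regard each $C_n$ as a subalgebra of $C$.

\item Define an automorphism $\alpha_n$ of $C_n$ by $\alpha_n(f)(x,z)=f(x,\lambda z)$. Since $\T$ is abelian, $\Gamma_n\circ\alpha_n=\alpha_{n+1}\circ\Gamma_n$. Let $\alpha$ be the induced automorphism of $C$.
\end{enumerate}
The theorem follows from four claims.

\begin{Claim}[A]
$C\rtimes_\alpha\Z$ is $\Zh$-stable.
\end{Claim}

On $C_n=C(X_n,M_{r_n})\otimes C(\T)$, the automorphism $\alpha_n$ fixes the first factor and rotates the second. Hence
\[
C\rtimes_\alpha\Z\cong\varinjlim\,\big(C_n\rtimes_{\alpha_n}\Z\big)
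\cong\varinjlim\,\big(C(X_n,M_{r_n})\otimes A_\theta\big),
\]
which is $\Zh$-stable by (Z1) and (Z2).

\begin{Claim}[B]
$C$ is simple.
\end{Claim}

A nonzero closed ideal $I$ of $C$ contains a nonzero element $f$ of some $C_m$, and $f$ vanishes nowhere on some open ball, of radius $\varepsilon$ say. If $g\in C_n$ vanishes nowhere on the $\varepsilon$-ball about $(x,z)$, then the first block of $\Gamma_n(g)$ vanishes nowhere on the $\varepsilon$-ball about $(x,\dots,x,z)$. So for some $n\geq m$, the image $g$ of $f$ in $C_n$ vanishes nowhere on an open ball $U$ of radius $2^{-n}$.

For each $z\in\T$, the map $(y,w)\mapsto(y,wz)$ is an isometry of $X_n\times\T$ onto itself, so it takes some point of $F_n$ into $U$. Thus at every point of $X_{n+1}\times\T$, one of the last $|F_n|$ blocks of $\Gamma_n(g)$ is nonzero. A nowhere vanishing function lies in no proper ideal of $C_{n+1}$, so $1\in I$.

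\begin{Claim}[C]
$\alpha^k$ is properly outer for every $k\neq0$.
\end{Claim}

Let $v_n$ be the central unitary of $C_n$ given by $v_n(x,z)=z\cdot1$. Fix a unitary $u\in C$ and an integer $j$. As $\bigcup_nC_n$ is dense in $C$, we have $\|uv_n^ju^*-v_n^j\|\to0$ as $n\to\infty$. On the other hand, $\alpha^k(v_n^j)=\lambda^{jk}v_n^j$. Therefore $\|\alpha^k-\Ad u\|\geq|\lambda^{jk}-1|$. The powers of $\lambda^k$ are dense in $\T$, so $\|\alpha^k-\Ad u\|=2$.

\begin{Claim}[D]
$C$ is not $\Zh$-stable.
\end{Claim}

Let $b\in C(S^2,M_2)$ be the projection onto the tautological line bundle $L$ over $S^2=\mathbb{CP}^1$, and define $q\in M_4(C_0)$ by
\[
q(x_1,x_2,z)=b(x_1)\oplus b(x_2).
\]
Since $C_0$ is commutative and $q$ has rank $2$, every tracial state $\tau$ on $C$ satisfies $\tau(q)=2>\tau(1_C)$. By (Z3), it is enough to show that $1_C\not\precsim q$.

The image of $q$ in $M_4(C_n)$ does not depend on $z$, so it defines a vector bundle $E_n$ of rank $2r_n$ over $X_n$. This bundle is the direct sum of the Cartesian power $L^{\times s_n}$ and a trivial bundle. This follows by induction, since the first $d_n$ blocks of $\Gamma_n$ contribute $E_n^{\times d_n}$ and the other blocks contribute constant projections. By the Whitney and K\"unneth formulas, its $s_n$-th Chern class is
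\[
c_{s_n}(E_n)=c_1(L)\times\dots\times c_1(L)\neq0
\quad\text{in } H^{2s_n}\big((S^2)^{s_n};\Z\big).
\]
If $1_C\precsim q$, then the same relation holds in $M_4(C_n)$ for some $n$. Restricting to $X_n\times\{1\}$, we find that $E_n$ is the direct sum of a trivial bundle of rank $r_n$ and a bundle $E'$ of rank $r_n$. Since $r_n<s_n$, this gives $c_{s_n}(E_n)=c_{s_n}(E')=0$, a contradiction.
\end{proof}

We end with two remarks, neither of which is needed above.

\begin{rmk}
The proof in \cite{H} also shows that the algebra constructed there has positive radius of comparison, and that the automorphism has the Rokhlin property. Both features are available here. The projections $1_C$ and $q$ show that the radius of comparison of $C$ is at least $1$. Moreover, the construction and the proofs of Claims (B) and (D) work with $\T$ replaced by any compact abelian group $G$ with an invariant metric. Take $G$ to be the $2$-adic integers and let $\alpha$ be translation by $1$. The characteristic functions of the cosets of $2^kG$ then form a Rokhlin tower of height $2^k$ in the center of each $C_n$. In Claim (A), $A_\theta$ is replaced by the Bunce--Deddens algebra of type $2^\infty$, which is $\Zh$-stable by \cite[Corollary 3.1]{TW-ASH}.
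\end{rmk}

\begin{rmk}
Hirshberg asks at the end of \cite{H} whether a flow on a simple unital separable nuclear $\Zh$-stable $C^*$-algebra can have a simple crossed product which is not $\Zh$-stable. It can. Build $C$ with $G=\T^2$, and let $\R$ act on $C$ through the Kronecker flow of slope $\theta$. Since $C(\T^2)\rtimes\R\cong A_\theta\otimes K$ (\cite{Green}), the algebra $D=C\rtimes\R$ is the closure of an increasing union of subalgebras
\[
D_n\cong C(X_n,M_{r_n})\otimes A_\theta\otimes K .
\]
Thus $D$ is separable, nuclear and $\Zh$-stable, and it has nonzero projections. Ideals of $D_n$ correspond to open subsets of $X_n$, so they are invariant under the dual flow. Hence so are all ideals of $D$. As $D\rtimes\R\cong C\otimes K$ is simple, it follows that $D$ is simple.

Following \cite{Connes}, choose a nonzero projection $p$ in the domain of the generator $\delta$ of the dual flow, and put $h=[\delta(p),p]$. Then $h^*=-h$ and $[h,p]=\delta(p)$, so $\delta-[h,\,\cdot\,]$ generates a cocycle perturbation $\beta$ of the dual flow which fixes $p$. By Brown's theorem (\cite{Brown}), a nonzero corner of a simple separable $C^*$-algebra is stably isomorphic to that algebra. So, by (Z2), $B=pDp$ is simple, unital, separable, nuclear and $\Zh$-stable, while $B\rtimes_\beta\R$, a nonzero corner of $D\rtimes_\beta\R\cong C\otimes K$, is simple and not $\Zh$-stable.
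\end{rmk}

\end{document}
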